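\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Asymptotic multigraded Hilbert series]{An elementary proof of
  log-concavity for asymptotic multigraded Hilbert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  McCabe and Smith determined the limiting numerator of the Hilbert series of
  high Veronese submodules and showed that its coefficients are log-concave.  We
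  give a short proof that uses nothing deeper than Fubini's theorem and dominated
  convergence.  The limit is a Riemann sum, log-concavity follows from a crude
  volume estimate that improves itself, and the sum of the coefficients comes
  from the order of a finite group.  We also correct two points in the original
  statement.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\noindent
The theorem of McCabe and Smith \cite{MS} concerns a family of operators on
Laurent polynomials.  Fix an integer matrix $A = [\bm{a}_1 \, \dotsb \,
\bm{a}_n]$ with $d$ rows and rank $d$ whose kernel meets the nonnegative orthant
only at the origin, and put $k := n-d$.  The condition on the kernel makes
$1/\prod_j (1-\bm{t}^{\bm{a}_j}) = \sum_{\bm{y} \in \NN^n} \bm{t}^{A\bm{y}}$ a
well-defined formal series.  Given an integer $r \geq 1$ and $F \in
\ZZ[\bm{t}^{\pm 1}] = \ZZ[t_1^{\pm 1}, \dotsc, t_d^{\pm 1}]$, define $\Phi_r[F]$
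by
\[
  \frac{F(\bm{t})}{\prod_j (1-\bm{t}^{\bm{a}_j})} = \sum_{\bm{w} \in \ZZ^d}
  c_{\bm{w}} \, \bm{t}^{\bm{w}} \, , \qquad
  \frac{\Phi_r[F]}{\prod_j (1-\bm{t}^{\bm{a}_j})} = \sum_{\bm{w} \in \ZZ^d}
  c_{r\bm{w}} \, \bm{t}^{\bm{w}} \, .
\]

The growth of $\Phi_r[F]$ is governed by slices of a cube.  Write $\alpha \colon
\RR^n \to \RR^d$ for multiplication by $A$, let $Z := \alpha([0,1]^n)$, and let
$P(\bm{u}) := \alpha^{-1}(\bm{u}) \cap [0,1]^n$ for $\bm{u} \in \RR^d$.  On $V :=
\ker \alpha$ and its translates, $|\cdot|$ is Lebesgue measure, scaled so that
the lattice $\Lambda := V \cap \ZZ^n$ has covolume $1$.  The \define{normalized
  volume} is $\vol_k := k! \, |\cdot|$, and
\[
  K_A(\bm{t}) := \sum_{\bm{u} \in \interior(Z) \cap \ZZ^d} \vol_k \bigl(
  P(\bm{u}) \bigr) \, \bm{t}^{\bm{u}} \, .
\]
The map $\alpha$ is \define{non-degenerate} if $\dim P(\bm{u}) < k$ for every
lattice point $\bm{u}$ on the boundary of $Z$.  Let $m$ be the index in $\ZZ^d$
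of the lattice $\ZZ A$ spanned by the columns, so that $m\ZZ^d \subseteq \ZZ A$.
A function $g \geq 0$ is \define{log-concave} if $g(s\bm{u} + (1-s)\bm{v}) \geq
g(\bm{u})^s g(\bm{v})^{1-s}$ whenever $0<s<1$ and all three points are in its
domain.  It is \define{quasi-concave} if the same holds with $\min \{ g(\bm{u}),
g(\bm{v}) \}$ on the right.

\begin{theorem}
  \label{thm:main}
  Suppose that $\alpha$ is non-degenerate and that all exponents of $F \in
  \ZZ[\bm{t}^{\pm 1}]$ lie in $\ZZ A$.  For each $\bm{u} \in \ZZ^d$, the
  coefficient of $\bm{t}^{\bm{u}}$ in $\Phi_r[F]/r^k$ is zero when $r\bm{u}
  \notin \ZZ A$, and along the remaining $r$ it converges to the coefficient of
  $\bm{t}^{\bm{u}}$ in $F(\bm{1}) K_A(\bm{t})/k!$.  In particular,
  \[
    \lim_{r \to \infty, \; m \mid r} \frac{\Phi_r[F]}{r^{k}} =
    \frac{F(\bm{1})}{k!} \, K_A(\bm{t}) \, ,
  \]
  and this is the coefficientwise $\limsup$ over all $r$ if $F(\bm{1}) \geq 0$
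  and the $\liminf$ if $F(\bm{1}) \leq 0$.  The coefficients of $K_A(\bm{t})$ are
  positive on $\interior(Z) \cap \ZZ^d$, log-concave, and quasi-concave, and
  their sum is $m \cdot k!$.
\end{theorem}

This is Theorem~1.1 of \cite{MS}, with two corrections to the statement in the
arXiv version.  There the sum is given as $m^k \, k!$, which is right when $m=1$
or $k=1$ but too large when $m,k \geq 2$.  The $\limsup$ formula is also asserted
there for either sign of $F(\bm{1})$, and it can fail when $F(\bm{1})<0$ and
$m>1$.  Counterexamples appear below.  Theorem~\ref{thm:main} contains the
original assertions in every case in which they are true.

For $A = [1 \, \dotsb \, 1]$, the polynomial $K_A$ is Eulerian, and the result
goes back to Brenti and Welker \cite{BW}, Diaconis and Fulman \cite{DF}, and Beck
and Stapledon \cite{BS}.  For general $A$, the only earlier proof that we know is
the one in \cite{MS}.  It obtains the limit from the theory of lattice-point
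quasi-polynomials and their leading coefficients, log-concavity from the
Pr\'ekopa--Leindler inequality, and the sum from a Hermite normal form and a
dissection of a second cube.  We retain its three-step plan, its counting formula
\eqref{eq:count}, and its idea of deducing log-concavity from the convexity of
the cube, but we need none of those tools.  The first and third steps have
classical counterparts for box splines, described in \S\ref{sec:three}.

The heart of the second step is a proof, in a few lines, of the midpoint form of
the Brunn--Minkowski inequality; see \cite{Gardner} for the usual proofs.  We
start from the inequality with an obvious constant and show that the best
constant is at most its own square root.  The underlying doubling of variables is
not new.  Brascamp and Lieb \cite{BL} used sums and differences of variables to
prove Pr\'ekopa's theorem, and applying an inequality with its best constant
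inside a convolution is the mechanism of Ball's inequality, as used in
\cite{NT,Milman}.  We have not found the argument of Lemma~\ref{lem:mid} in the
literature, but we claim no priority for it.

\medskip

\noindent
The interest of $\Phi_r$ comes from commutative algebra.  Grade a polynomial ring
in $n$ variables by the columns of $A$.  If a finitely generated graded module
$M$ has Hilbert series $F/\prod_j(1-\bm{t}^{\bm{a}_j})$, then $\Phi_r[F]$ is the
numerator of the series of its Veronese submodule $\bigoplus_{\bm{w}}
M_{r\bm{w}}$.  Under the hypotheses of the theorem, the term of order $r^k$ thus
depends on $M$ only through the number $F(\bm{1})$.

\medskip

\noindent
A single matrix shows that both corrections are needed.

\begin{example}
  \label{ex:sum}
  Take $A = [2 \;\, 2 \;\, 2]$, for which $m = k = 2$ and $Z = [0,6]$.  Both
  $P(0)$ and $P(6)$ are points, so $\alpha$ is non-degenerate.  Forgetting the
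  last coordinate identifies $\Lambda$ with $\ZZ^2$ and $P(u)$ with the part of
  the unit square where $u/2 - 1 \leq x_1+x_2 \leq u/2$.  For $u = 1, \dotsc, 5$,
  these regions have areas $\frac18, \frac12, \frac34, \frac12, \frac18$.  Hence
  $K_A(t) = \frac14 t(1+t)^4$, and $K_A(1) = 4 = m \cdot k!$, whereas $m^k \, k!
  = 8$. \hfill $\diamond$
\end{example}

\begin{example}
  Keep the same matrix and take $F = -1$.  The coefficient of $t$ in $\Phi_r[F]$
  equals that of $t^r$ in $-1/(1-t^2)^3$, which is $0$ for odd $r$ and
  $-\binom{r/2+2}{2}$ for even $r$.  After division by $r^2$, the $\limsup$ is
  $0$.  The coefficient of $t$ in $F(1) K_A(t)/2!$ is $-\frac18$, which is the
  $\liminf$. \hfill $\diamond$
\end{example}

The complete proof occupies \S\ref{sec:two}.  Nothing in \S\ref{sec:three} is
needed for it.

\section{The Proof of the Main Theorem}
\label{sec:two}

\noindent
Set $g(\bm{u}) := |P(\bm{u})|$ for $\bm{u} \in \RR^d$.  By non-degeneracy, $g$
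vanishes at all lattice points outside $\interior(Z)$, so $k! \, g(\bm{u})$ is
the coefficient of $\bm{t}^{\bm{u}}$ in $K_A(\bm{t})$ for every $\bm{u} \in
\ZZ^d$.  Step~1 computes the limit, Step~2 shows that $g$ is log-concave, and
Step~3 evaluates $K_A(\bm{1})$.

\subsection*{Step~1}

Let $B_r := \{0, \dotsc, r-1\}^n$ and $\bm{v} \in \ZZ^d$.  In the series
$\sum_{\bm{y} \in \NN^n} \bm{t}^{\bm{v} + A\bm{y}}$, write $\bm{y} = \bm{x} +
r\bm{q}$ with $\bm{x} \in B_r$ and $\bm{q} \in \NN^n$.  The exponent is divisible
by $r$ exactly when $\bm{v} + A\bm{x} = r\bm{u}$ for some $\bm{u} \in \ZZ^d$, and
the quotient is then $\bm{u} + A\bm{q}$.  The sum over $\bm{q}$ restores the
denominator $\prod_j (1-\bm{t}^{\bm{a}_j})$, so
\begin{equation}
  \label{eq:count}
  \Phi_r[\bm{t}^{\bm{v}}] = \sum_{\bm{u} \in \ZZ^d} C_r(\bm{u},\bm{v}) \,
  \bm{t}^{\bm{u}} \, , \qquad
  C_r(\bm{u},\bm{v}) := \# \{ \bm{x} \in B_r : A\bm{x} = r\bm{u} - \bm{v} \} \, .
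\end{equation}
Only $\bm{u} \in Z + \bm{v}/r$ contribute, so the exponents stay in a finite set
independent of $r$.  Clearly $C_r(\bm{u},\bm{v}) = 0$ if $r\bm{u} - \bm{v} \notin
\ZZ A$.  We claim that, for fixed $\bm{u}, \bm{v} \in \ZZ^d$,
\begin{equation}
  \label{eq:limit}
  C_r(\bm{u},\bm{v})/r^k \longrightarrow g(\bm{u}) \quad \text{as $r \to \infty$
    subject to $r\bm{u} - \bm{v} \in \ZZ A$.}
\end{equation}

Choose $\bm{z} \in \RR^n$ with $A\bm{z} = \bm{v}$, and a half-open fundamental
parallelepiped $\Pi \subset V$ for $\Lambda$.  The integer solutions of $A\bm{x}
= r\bm{u} - \bm{v}$ form a coset of $\Lambda$, so the corresponding cells
$(\bm{x} + \bm{z} + \Pi)/r$ tile $\alpha^{-1}(\bm{u})$.  Those with $\bm{x}/r \in
[0,1)^n$ have a union $E_r$ of measure $C_r(\bm{u},\bm{v})/r^k$.  Each cell lies
within $O(1/r)$ of its point $\bm{x}/r$.  Hence the sets $E_r$ are uniformly
bounded, and their indicator functions converge to that of $P(\bm{u})$ at every
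point of $\alpha^{-1}(\bm{u})$ off the boundary of the cube.

Dominated convergence now gives \eqref{eq:limit}, unless $P(\bm{u})$ meets some
facet $x_j = \varepsilon \in \{0,1\}$ in a set of positive measure.  In that case
$\dim P(\bm{u}) = k$, and $x_j$ is constant on $\alpha^{-1}(\bm{u})$.  Thus $x_j$
vanishes on $V$, so $x_j = \lambda \circ \alpha$ for a linear form $\lambda$ on
$\RR^d$.  Since $\lambda(Z) = [0,1]$ and $\lambda(\bm{u}) = \varepsilon$, the
point $\bm{u}$ is on the boundary of $Z$, contrary to non-degeneracy.

For $\bm{v} \in \ZZ A$, the condition in \eqref{eq:limit} is just $r\bm{u} \in
\ZZ A$, and it holds whenever $m \mid r$.  Summing over the terms of $F$ proves
the first assertion of the theorem.  In particular, the coefficient of
$\bm{t}^{\bm{u}}$ in $\Phi_r[F]/r^k$ accumulates at $F(\bm{1}) g(\bm{u})$,
possibly at $0$, and nowhere else.  This gives the $\limsup$ and the $\liminf$.
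\hfill $\rhd$

\subsection*{Step~2}

Log-concavity rests on the following inequality.

\begin{lemma}
  \label{lem:mid}
  All compact sets $X, Y \subset V$ satisfy $|X| \, |Y| \leq \bigl| \frac12 (X+Y)
  \bigr|^2$.
\end{lemma}

\begin{proof}
  Let $\gamma \geq 0$ be the least constant such that $|X| \, |Y| \leq \gamma \,
  \bigl| \frac12 (X+Y) \bigr|^2$ for all compact $X, Y \subset V$.  When $X$ and
  $Y$ are nonempty, $\frac12(X+Y)$ contains translates of $\frac12 X$ and of
  $\frac12 Y$, so $\gamma \leq 4^k$.

  Fix $X$ and $Y$, and put $W := \frac12 (X+Y)$.  For $\bm{p} \in V$, let $D := X
  \cap (\bm{p} - Y)$.  The set $\frac12 \bigl( D + (\bm{p} - D) \bigr)$ lies in
  $W$, because $D \subseteq X$ and $\bm{p} - D \subseteq Y$.  It is invariant
  under $\bm{x} \mapsto \bm{p} - \bm{x}$, so it lies in $W \cap (\bm{p} - W)$.
  The definition of $\gamma$, applied to $D$ and $\bm{p} - D$, yields $|D|^2 \leq
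  \gamma \, |W \cap (\bm{p} - W)|^2$.  Taking square roots and using Fubini's
  theorem, we get
  \[
    |X| \, |Y| = \int_V |X \cap (\bm{p} - Y)| \, d\bm{p} \leq \sqrt{\gamma}
    \int_V |W \cap (\bm{p} - W)| \, d\bm{p} = \sqrt{\gamma} \, |W|^2 \, .
  \]
  Minimality forces $\gamma \leq \sqrt{\gamma}$, so $\gamma \leq 1$.
\end{proof}

The cube is convex, so $P(s\bm{u} + (1-s)\bm{v}) \supseteq sP(\bm{u}) +
(1-s)P(\bm{v})$ for $\bm{u}, \bm{v} \in \RR^d$ and $0 \leq s \leq 1$.  Taking $s =
\frac12$ and applying Lemma~\ref{lem:mid} to translates of the two slices gives
$g\bigl( \frac12 (\bm{u}+\bm{v}) \bigr)^2 \geq g(\bm{u}) g(\bm{v})$.

A standard argument passes to other weights.  We may assume that $g(\bm{u}),
g(\bm{v}) > 0$.  One of $s$ and $1-s$ is at least $\frac12$, so the inclusion
above gives $g(s\bm{u} + (1-s)\bm{v}) \geq 2^{-k} \min \{ g(\bm{u}), g(\bm{v})
\}$.  Therefore
\[
  \varphi(s) := \log g\bigl( s\bm{u} + (1-s)\bm{v} \bigr) - s \log g(\bm{u}) -
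  (1-s) \log g(\bm{v})
\]
is bounded below on $[0,1]$.  It is midpoint concave and vanishes at both
endpoints.  Every $s$ is the midpoint of an endpoint and some point of $[0,1]$,
so $\inf \varphi \geq \frac12 \inf \varphi$, and hence $\varphi \geq 0$.  Thus
$g$ is log-concave on $\RR^d$.  It is quasi-concave because a weighted geometric
mean is at least the minimum.  Finally, $g$ is positive at the centre
$\alpha(\frac12, \dotsc, \frac12)$ of $Z$.  Any $\bm{u} \in \interior(Z)$ is a
convex combination of the centre, with positive weight, and a point of $Z$, so
the same inclusion gives $g(\bm{u}) > 0$. \hfill $\rhd$

\subsection*{Step~3}

Let $m \mid r$.  By \eqref{eq:count}, the coefficients of $\Phi_r[1]$ add up to
the number of $\bm{x} \in B_r$ with $A\bm{x} \in r\ZZ^d$.  This is the order of
the kernel of $A \colon (\ZZ/r\ZZ)^n \to (\ZZ/r\ZZ)^d$.  The image is $\ZZ A /
r\ZZ^d$, of order $r^d/m$, so the kernel has order $m r^k$.  Dividing by $r^k$
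and applying Step~1 to the finitely many coefficients gives $K_A(\bm{1})/k! = m$.
\qed

\section{Other Connections}
\label{sec:three}

\noindent
We close by relating the proof to approximation theory and by removing the
hypothesis on $F$.

\subsection*{Box Splines}

Write $\ZZ^n = \Lambda \oplus \Lambda'$.  Since $\alpha$ maps $\Lambda'$
isomorphically onto $\ZZ A$, which has covolume $m$, the function $g/m$ is the
density of the image under $\alpha$ of the uniform measure on the cube.  This
density is the box spline of $A$; see \cite{dBH,dBHR}.  In that language, the
numbers $C_r(\bm{u},\bm{v})$ are rescaled values of a discrete box spline, and
\eqref{eq:limit} is a form of the convergence of subdivision studied in
\cite{CLR,DM}.  Step~3 is an instance of the fact that the integer translates of
a box spline sum to $1$, which confirms the value $m \cdot k!$ independently.

\subsection*{Arbitrary Numerators}

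The proof of \eqref{eq:limit} applies to every $\bm{v} \in \ZZ^d$.  Thus, for
non-degenerate $\alpha$, any $F = \sum_{\bm{v}} f_{\bm{v}} \, \bm{t}^{\bm{v}} \in
\ZZ[\bm{t}^{\pm 1}]$, and any $\bm{u} \in \ZZ^d$, the coefficient of
$\bm{t}^{\bm{u}}$ in $\Phi_r[F]/r^k$ is
\[
  g(\bm{u}) \sum_{\bm{v} \in r\bm{u} + \ZZ A} f_{\bm{v}} \; + \; o(1) \, .
\]
The main term depends on $r$ only modulo $m$, so $\Phi_r[F]/r^k$ converges along
each residue class.

\begin{thebibliography}{dBHR}

\bibitem[BS]{BS} M.~Beck and A.~Stapledon, \emph{On the log-concavity of Hilbert
    series of Veronese subrings and Ehrhart series}, Math. Z. \textbf{264}
  (2010), 195--207.

\bibitem[dBH]{dBH} C.~de~Boor and K.~H\"ollig, \emph{B-splines from
    parallelepipeds}, J. Analyse Math. \textbf{42} (1982/83), 99--115.

\bibitem[dBHR]{dBHR} C.~de~Boor, K.~H\"ollig, and S.~Riemenschneider, \emph{Box
    splines}, Springer, New York, 1993.

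\bibitem[BL]{BL} H.~J. Brascamp and E.~H. Lieb, \emph{Some inequalities for
    Gaussian measures and the long-range order of the one-dimensional plasma},
  Functional integration and its applications, Clarendon Press, Oxford, 1975,
  1--14.

\bibitem[BW]{BW} F.~Brenti and V.~Welker, \emph{The Veronese construction for
    formal power series and graded algebras}, Adv. in Appl. Math. \textbf{42}
  (2009), 545--556.

\bibitem[CLR]{CLR} E.~Cohen, T.~Lyche, and R.~Riesenfeld, \emph{Discrete box
    splines and refinement algorithms}, Comput. Aided Geom. Design \textbf{1}
  (1984), 131--148.

\bibitem[DM]{DM} W.~Dahmen and C.~A. Micchelli, \emph{Subdivision algorithms for
    the generation of box spline surfaces}, Comput. Aided Geom. Design \textbf{1}
  (1984), 115--129.

\bibitem[DF]{DF} P.~Diaconis and J.~Fulman, \emph{Carries, shuffling, and
    symmetric functions}, Adv. in Appl. Math. \textbf{43} (2009), 176--196.

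\bibitem[Gar]{Gardner} R.~J. Gardner, \emph{The Brunn--Minkowski inequality},
  Bull. Amer. Math. Soc. \textbf{39} (2002), 355--405.

\bibitem[MS]{MS} A.~McCabe and G.~G. Smith, \emph{Log-concavity of asymptotic
    multigraded Hilbert series}, Proc. Amer. Math. Soc. \textbf{141} (2013),
  1883--1892; arXiv:1109.4135.

\bibitem[Mil]{Milman} E.~Milman, \emph{Gaussian correlation via inverse
    Brascamp--Lieb}, arXiv:2501.11018.

\bibitem[NT]{NT} S.~Nakamura and H.~Tsuji, \emph{A generalized Legendre duality
    relation and Gaussian saturation}, arXiv:2409.13611.

\end{thebibliography}

\end{document}
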